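# A short proof that braided SU_q(2) is a braided compact quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak, Meyer, Roy and Woronowicz showed that for every complex $q\ne0$ the C\*-algebra of $\mathrm{SU}_q(2)$ has a braided comultiplication that is coassociative and obeys the cancellation laws. We give a shorter, self-contained proof. The simplification comes from multiplying finite-dimensional subspaces instead of elements. The two spans of generators commute as subspaces, so the braiding drops out, and each cancellation law becomes a one-line substitution.

## 1. The theorem

All C\*-algebras and morphisms ($*$-homomorphisms) are unital, and $\otimes$ is the minimal tensor product. Morphisms are applied to matrices entrywise. For subspaces $E,F$ of an algebra, $EF$ is the linear span of the products $ef$, **without closure**, and $E^0=\mathbb C1$.

Fix $q\in\mathbb C\setminus\{0\}$ and put $\zeta=q/\bar q$. Let $A$ be the universal C\*-algebra generated by $\alpha,\gamma$ subject to

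$$
\begin{gathered}
\alpha^*\alpha+\gamma^*\gamma=1,\qquad
\alpha\alpha^*+|q|^2\gamma^*\gamma=1,\\
\gamma\gamma^*=\gamma^*\gamma,\qquad
\alpha\gamma=\bar q\gamma\alpha,\qquad
\alpha\gamma^*=q\gamma^*\alpha .
\end{gathered}\tag{1}
$$

The circle $\mathbb T$ acts on $A$ by $\rho_z(\alpha)=\alpha$ and $\rho_z(\gamma)=z\gamma$. An element $x$ is *homogeneous of degree* $k$ if $\rho_z(x)=z^kx$ for all $z$.

Let $X,Y$ be C\*-algebras with continuous circle actions. Their twisted tensor product [5] is a C\*-algebra
$$X\boxtimes Y=\overline{j_1(X)j_2(Y)}$$
with a circle action. Here $j_1,j_2$ are equivariant morphisms satisfying

$$
j_1(x)j_2(y)=\zeta^{kl}j_2(y)j_1(x)\qquad(\deg x=k,\ \deg y=l).\tag{2}
$$

Equivariant morphisms $f,g$ induce a morphism $f\boxtimes g$ sending $j_1(x)j_2(y)$ to $j_1(f(x))j_2(g(y))$. The two bracketings of a triple product are identified by matching the copies of the three factors. These conventions are needed to state the theorem, and the proof uses nothing else about $\boxtimes$. The appendix verifies them directly.

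We write $x_i$ for the copy of $x\in A$ in the $i$-th factor, and likewise for matrices over $A$.

**Theorem** ([1, Theorem 1.1]).

(a) *There is a unique equivariant morphism $\Delta\colon A\to A\boxtimes A$ with*
$$
\Delta(\alpha)=\alpha_1\alpha_2-q\gamma_1^*\gamma_2,\qquad
\Delta(\gamma)=\gamma_1\alpha_2+\alpha_1^*\gamma_2 .
$$

(b) $(\Delta\boxtimes\mathrm{id})\Delta=(\mathrm{id}\boxtimes\Delta)\Delta$.

(c) $\overline{\Delta(A)j_2(A)}=\overline{j_1(A)\Delta(A)}=A\boxtimes A$.

## 2. Earlier proofs and what is new

For real $q$, the quantum group is due to Woronowicz [2]. The theorem for complex $q$ is due to Kasprzak, Meyer, Roy and Woronowicz [1].

Two later approaches cover larger families and use more machinery. Meyer and Roy [6] treat the braided free orthogonal quantum groups, constructing $\Delta$ by a diagram calculation with braiding unitaries. Habbestad and Neshveyev [7] obtain braided $\mathrm{SU}_q(2)$ from the ordinary quantum group by Majid's transmutation, and pass to C\*-algebras through the bosonization. The recent study of Krajczok and Sołtan [8] quotes the theorem from [1]. The proof in [1] is the simplest earlier proof that I know.

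**What is new is the proof of (c).** In [1], this part and its preparatory proposition make up close to half of the argument. We replace them by the following observation about subspaces of an arbitrary unital algebra:

$$
PQ=QP,\quad P\subseteq RQ,\quad Q\subseteq PR
\quad\Longrightarrow\quad
P^mQ^n\subseteq R^mQ^{m+n}\cap P^{m+n}R^n .
$$

Parts (a) and (b) use the matrix argument of [1], condensed, and with the unitarity computation omitted there supplied. I claim no new idea for them. Solving $\Delta(u)=u_1u_2$ for one factor is the classical starting point for cancellation laws. It goes back to Woronowicz [3] (see also [4, §3]) and is also the starting point in [1].

## 3. Proof of the theorem

For elements $a,c$ of a C\*-algebra, let
$$M=M(a,c)=\begin{pmatrix}a&-qc^*\\ c&a^*\end{pmatrix}.$$
Then

$$
M^*M=\begin{pmatrix}a^*a+c^*c&(ac-\bar qca)^*\\ ac-\bar qca&aa^*+|q|^2cc^*\end{pmatrix},\qquad
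MM^*=\begin{pmatrix}aa^*+|q|^2c^*c&ac^*-qc^*a\\ (ac^*-qc^*a)^*&a^*a+cc^*\end{pmatrix}.
$$

So $M(a,c)$ is unitary exactly when $a,c$ satisfy (1). In particular, $u=M(\alpha,\gamma)$ is unitary.

**(a)** Let $a,c$ be the proposed values of $\Delta(\alpha),\Delta(\gamma)$. By (2), $\alpha$ and $\alpha^*$ in either factor commute with the generators of the other factor, and $q\gamma_1\gamma_2^*=\bar q\gamma_2^*\gamma_1$. Hence

$$
u_1u_2=\begin{pmatrix}a&-q(\alpha_1\gamma_2^*+\gamma_1^*\alpha_2^*)\\ c&\alpha_1^*\alpha_2^*-q\gamma_1\gamma_2^*\end{pmatrix}=M(a,c).
$$

This is a product of unitaries, so $a,c$ satisfy (1). Thus $\Delta$ exists, is unique, and satisfies $\Delta(u)=u_1u_2$. It is equivariant because $a,c$ have degrees $0,1$, as do $\alpha,\gamma$.

**(b)** Both morphisms send $u$ to $u_1u_2u_3$, and the entries of $u$ generate $A$.

**(c)** Let $W=\operatorname{span}\{\alpha,\alpha^*,\gamma,\gamma^*\}$. Since $q\neq0$, this is the span of the entries of $u$, and also of $u^*$. Put
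$$P=j_1(W),\qquad Q=j_2(W),\qquad R=\Delta(W).$$
Then $PQ=QP$, because the scalars in (2) do not change a linear span. The identities $u_1=\Delta(u)u_2^*$ and $u_2=u_1^*\Delta(u)$ give $P\subseteq RQ$ and $Q\subseteq PR$.

In $P^mQ^n$, substitute repeatedly for the leftmost $P$, or for the rightmost $Q$, and reorder using $PQ=QP$:

$$
\begin{aligned}
P^mQ^n&\subseteq R\,P^{m-1}Q^{n+1}\subseteq\dots\subseteq R^mQ^{m+n}\subseteq\Delta(A)j_2(A),\\
P^mQ^n&\subseteq P^{m+1}Q^{n-1}R\subseteq\dots\subseteq P^{m+n}R^n\subseteq j_1(A)\Delta(A).
\end{aligned}\tag{3}
$$

The first line makes $m$ substitutions and the second makes $n$, possibly none. Since $\sum_{m\ge0}W^m$ is dense in $A$, the space $\sum_{m,n\ge0}P^mQ^n$ is dense in $A\boxtimes A$. This proves (c). ∎

## 4. Comparison with the original proof

The proof of (c) in [1] has the following steps.

1. It proves that $j_1(x)j_2(A)=j_2(A)j_1(x)$ for homogeneous $x$, together with the mirror identity [1, Proposition 3.1]. For this, (2) is extended to non-homogeneous elements by density, using the automorphisms $\rho_{\zeta^k}$.
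2. It introduces the closed subspace $\{x: j_1(x)\in\overline{\Delta(A)j_2(A)}\}$. It shows that this contains the generators and is stable under products with a homogeneous right factor, so that it equals $A$. It then multiplies by $j_2(A)$.
3. It repeats step 2 with a second closed subspace and homogeneous left factors.

Our proof needs no analogue of step 1, no auxiliary closed subspaces, and no multiplicativity argument. It uses (2) only for pairs of generators, and it takes a closure only in the last sentence.

The shorter argument also gives more than (c). By (3), if $x,y$ are words in the generators of lengths $m,n$, then $j_1(x)j_2(y)$ is a *finite* linear combination of terms $\Delta(x')j_2(y')$, where $x',y'$ are words of lengths $m$ and $m+n$. Moreover, the size of $u$ and the values of the phases play no role. The same lines prove the cancellation laws for the braided free orthogonal quantum groups of [6], since there too the entries of the fundamental unitary are homogeneous and span a self-adjoint generating subspace.

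## Appendix. The twisted tensor product

This appendix only justifies the conventions of §1, so that no result of [1] or [5] has to be assumed. The model is that of [1, §3].

**The product.** Let $T$ be the universal C\*-algebra generated by unitaries $U,V$ with $UV=\zeta VU$. View the circle action on $X$ as a morphism $X\to C(\mathbb T)\otimes X$, and substitute $U$ for the coordinate function. Do the same for $Y$ with $V$. This gives morphisms $j_1,j_2$ into $T\otimes X\otimes Y$ with

$$
j_1(x)=U^k\otimes x\otimes1,\qquad j_2(y)=V^l\otimes1\otimes y\qquad(\deg x=k,\ \deg y=l).
$$

Relation (2) follows. Homogeneous elements span dense subspaces by Fejér's theorem, so $X\boxtimes Y:=\overline{j_1(X)j_2(Y)}$ is a C\*-algebra. Its circle action is the restriction of $\mathrm{id}\otimes\rho_z\otimes\rho_z$, and $f\boxtimes g$ is the restriction of $\mathrm{id}\otimes f\otimes g$.

**Triple products.** Both bracketings lie in $T\otimes T\otimes X\otimes Y\otimes Z$, where the first $T$ belongs to the outer product. A degree-$k$ element of $X$, $Y$ or $Z$ is tensored with the $k$-th power of the following unitary:

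| | $X$ | $Y$ | $Z$ |
|---|---|---|---|
| $(X\boxtimes Y)\boxtimes Z$ | $U\otimes U$ | $U\otimes V$ | $V\otimes1$ |
| $X\boxtimes(Y\boxtimes Z)$ | $U\otimes1$ | $V\otimes U$ | $V\otimes V$ |

The algebra $T\cong C(\mathbb T)\rtimes\mathbb Z$ is nuclear. So $T\otimes T$ is universal for two mutually commuting pairs of unitaries, each pair satisfying the relation of $(U,V)$. We may therefore define two endomorphisms by sending $(U\otimes1,\ V\otimes1;\ 1\otimes U,\ 1\otimes V)$ to

$$
(1\otimes U,\ V\otimes V;\ U\otimes U^*,\ V\otimes1)
\quad\text{and}\quad
(U\otimes U,\ 1\otimes V;\ U\otimes1,\ V\otimes V^*).
$$

Checking on generators shows that they are mutually inverse and that the first carries the top row of the table to the bottom row. Tensored with the identity of $X\otimes Y\otimes Z$, it restricts to the required identification.

## References

1. P. Kasprzak, R. Meyer, S. Roy, S. L. Woronowicz, *Braided quantum SU(2) groups*, J. Noncommut. Geom. 10 (2016), 1611–1625; arXiv:1411.3218.
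2. S. L. Woronowicz, *Twisted SU(2) group. An example of a non-commutative differential calculus*, Publ. Res. Inst. Math. Sci. 23 (1987), 117–181.
3. S. L. Woronowicz, *Compact quantum groups*, in: Symétries quantiques (Les Houches, 1995), North-Holland, 1998, 845–884.
4. A. Maes, A. Van Daele, *Notes on compact quantum groups*, arXiv:math/9803122.
5. R. Meyer, S. Roy, S. L. Woronowicz, *Quantum group-twisted tensor products of C\*-algebras*, Internat. J. Math. 25 (2014), 1450019; Part II, J. Noncommut. Geom. 10 (2016), 859–888.
6. R. Meyer, S. Roy, *Braided free orthogonal quantum groups*, arXiv:1910.13129.
7. E. Habbestad, S. Neshveyev, *Cocycle twisting of semidirect products and transmutation*, arXiv:2304.00494.
8. J. Krajczok, P. M. Sołtan, *Braided quantum SU(2) group – a case study*, arXiv:2604.14937.
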